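\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}

\title{Cache-oblivious dictionaries with worst-case update cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Iacono and Nekrich [ISAAC 2022] made the bounds of the $B^\eps$-tree deterministic and worst-case when the block size $B$ is known. We study which of these bounds survive when it is not.
We give a deterministic linear-space cache-oblivious dictionary with worst-case update cost $O(\frac{1}{B^{1-\eps}}\log_BN)$ for all $B\ge(\log\log N)^{5/\eps}$. It answers membership and rank queries in $O(\log_BN)$ I/Os and predecessor queries in $O(\log N\log_BN)$ I/Os.
We then show that the extra logarithm is necessary. In every comparison-based cache-oblivious dictionary with such fast insertions and deletions, even amortized and randomized, some predecessor query takes $\Omega(\log N\log_BN/\log\log_BN)$ I/Os for $\log N\le B\le N^c$, and reporting $K\le N^c$ keys takes $\Omega(K)$ I/Os rather than $O(K/B)$.
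This separates cache-oblivious from cache-aware dictionaries by a factor of up to $\log N$ for a single search.
\end{abstract}

\section{Introduction}

In the external memory model~\cite{AV}, data moves in blocks of $B$ words between a cache of $M$ words and an unbounded memory, and only these transfers (I/Os) are counted. The $B^\eps$-tree of Brodal and Fagerberg~\cite{BF} searches in $O(\log_BN)$ I/Os and updates in $O(\frac1{B^{1-\eps}}\log_BN)$ amortized I/Os, an optimal trade-off. Bender et al.~\cite{Flush} obtained this update cost with high probability, and Das, Iacono and Nekrich~\cite{DIN} obtained it deterministically in the worst case. Brodal, Rysgaard and Svenning~\cite{BRS} later reduced the cache size needed and added partial persistence.

All of these structures are tuned to one value of $B$. A \emph{cache-oblivious} structure~\cite{FLPR} knows neither $B$ nor $M$, and so serves every level of a memory hierarchy at once. Without buffering this costs only a constant factor, since searches and updates can both be done in $O(\log_BN)$ worst-case I/Os~\cite{BCR}. With buffering, the lookahead array~\cite{COLA} has amortized insertion cost $O(\frac1B\log N)$ and search cost $O(\log N)$, and its deamortized version bounds each insertion by $O(\log N)$. The xDict of Brodal et al.~\cite{xDict} reaches the trade-off of the $B^\eps$-tree, with amortized updates and a tall cache.

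It is natural to expect that one structure can have everything: the optimal trade-off, worst-case bounds and cache-obliviousness. Known separations between the two models concern sorting~\cite{Limits}, the space for multidimensional range reporting~\cite{AHZ}, and a constant factor for searching~\cite{Cost}. None of them rules this out.

\textbf{This paper.}
We show that the expectation is right for updates, membership and rank, and wrong for the two order queries of the $B^\eps$-tree. The table gives worst-case I/O bounds for $\log N\le B\le N^c$, where $c>0$ is a small constant and $K\le N^c$ is the output size.

\begin{center}\small
\begin{tabular}{l|cccc}
 & update & membership & predecessor & range report\\\hline
$B$ known~\cite{DIN} & $\frac{\log_BN}{B^{1-\eps}}$ & $\log_BN$ & $\log_BN$ & $\log_BN+K/B$\\[1mm]
oblivious, Theorem~\ref{t:up} & $\frac{\log_BN}{B^{1-\eps}}$ & $\log_BN$ & $\log N\log_BN$ & \\[1mm]
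lower bound, Theorem~\ref{t:low} & & & $\frac{\log N\log_BN}{\log\log_BN}$ & $K$
\end{tabular}
\end{center}

The two predecessor bounds differ by a factor $\log\log_BN$. They agree when $B=N^{\Theta(1)}$, where the cost is $\Theta(\log N)$ although $O(1)$ is possible with $B$ known. We also determine the number of comparisons, which is $\Theta(\log^2N)$. Our structure needs only $O(1)$ blocks of cache.

The obstacle is deletion: with insertions only, our predecessor queries take $O(\log_BN)$ I/Os. The guarantee stated for the xDict~\cite{xDict} combines fast deletions with worst-case $O(\log_BN)$ predecessor queries. Theorem~\ref{t:low} shows that this combination is impossible if the query must return the largest undeleted key. It does not conflict with the xDict's bounds for insertions or for exact-match searches.

Earlier lower bounds for buffered dictionaries~\cite{BF,IP} fix one block size and use only insertions. The recent bounds of Wang, Lu and Chen~\cite{WLC} are also for insertions, in a restricted model of sequential merges. Our bound allows any comparison-based structure, and plays two block sizes against each other.

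Section~\ref{s:model} fixes the model, Section~\ref{s:ds} presents the data structure, and Section~\ref{s:lb} proves the lower bound.

\section{Write-Optimized Dictionaries}\label{s:model}

\paragraph*{Abstract data type.}
A dictionary maintains a set of at most $N$ keys from a totally ordered universe, where $N$ is fixed in advance. An \emph{update} inserts an absent key or deletes a present one. \op{Member}$(x)$ tests whether $x$ is present. \op{Rank}$(x)$ counts the keys that are at most $x$, and \op{Predecessor}$(x)$ returns the largest of them. \op{Range-Report}$(x,y)$ returns the keys in $[x,y]$.

\paragraph*{Model.}
Memory is an array of cells with $O(\log N)$-bit addresses. A cell holds one key or $O(\log N)$ other bits, and a \emph{step} accesses $O(1)$ cells. Keys can only be copied and compared, and registers count as cells. The program does not know $B$ or $M$, and the cache uses optimal replacement~\cite{FLPR}. Logarithms are binary, and $\log_BN$ stands for $\max\{1,\log_BN\}$. Our point of comparison is the following result.

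\begin{theorem}[\cite{DIN}]
Fix $0<\eps<1$. If $B$ is known and $M=\Omega(B\log_BN)$, a deterministic dictionary achieves worst-case costs $O(\frac1{B^{1-\eps}}\log_BN)$ for updates, $O(\log_BN)$ for predecessor queries, and $O(\log_BN+K/B)$ for reporting $K$ keys.
\end{theorem}

A worst-case update cost $t<1$ means that any $k$ consecutive updates take $O(1+kt)$ I/Os.

\section{Our Data Structure}\label{s:ds}

\begin{theorem}\label{t:up}
Fix $0<\eps<1$. There is a deterministic comparison-based cache-oblivious dictionary of size $O(N)$ with the following worst-case bounds. They hold from any cache state, provided $M/B$ exceeds a constant.
\begin{enumerate}
\item[(a)] An update takes $O(\log N(\log\log N)^2)$ steps. If $B\ge(\log\log N)^{5/\eps}$, any $k$ consecutive updates take $O(1+\frac{k}{B^{1-\eps}}\log_BN)$ I/Os.
\item[(b)] \op{Member} and \op{Rank} take $O(\log_BN)$ I/Os. So does \op{Predecessor} if no key has been deleted.
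\item[(c)] \op{Predecessor} always takes $O(\log N\log_BN)$ I/Os and $O(\log^2N)$ comparisons.
\end{enumerate}
\end{theorem}

\subsection{Our Approach}

A \emph{token} is a key together with an $O(1)$-word weight from a commutative monoid. Tokens may share keys. A \emph{cut} is a downward closed set of keys, such as $\{y:y\le x\}$ or $\{y:y<x\}$. We store a multiset of tokens under one query, $\op{Sum}(X)$, which returns the total weight of the tokens in the cut $X$. The query uses $X$ only by testing whether stored keys belong to it.

The building block is a \emph{box}. A box of \emph{order} $j$ has a \emph{width} $a_j$ and a \emph{capacity} $n_j$, and exposes a sorted list of at most $a_j$ keys, called its \emph{entries}. It supports:
\begin{itemize}
\item $\op{Build}(S)$, which creates the box from a sorted list of at most $n_j$ tokens;
\item \op{Extract}, which destroys the box and returns its tokens in sorted order;
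\item $\op{Insert}(S)$, for a sorted list of at most $a_j$ tokens that fits within the capacity;
\item $\op{Sum}(X)$, given the number of entries that lie in $X$.
\end{itemize}
Recursive boxes linked by fractional cascading~\cite{CG} come from the xDict~\cite{xDict}. We make three changes to obtain worst-case bounds.
\begin{itemize}
\item A whole box of order $j-1$ is smaller than one batch of order $j$, so it can be split within one \op{Insert}. We regularly split the largest one, a rule due to Dietz and Sleator~\cite{DS} that~\cite{DIN} applies to leaves.
\item Cascading pointers are stored as differences in ordinary tokens. A stale pointer is then repaired by inserting corrections, without visiting the places that hold it.
\item Consecutive widths are very close. For every $B$, some order has boxes that fit in a block and yet have width nearly $B$. This spreads the I/Os evenly over time and removes the need for a tall cache.
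\end{itemize}

\subsection{Invariants}

\paragraph*{Parameters.}
Fix an integer $r$ with $\gamma=2^{1/r}-1\le\eps/8$. Let $\alpha=\gamma/4$, and let $Z$ be a sufficiently large constant depending on $r$. For an outermost box of width $b\ge2^Z$, put $J=r\lfloor\log((\log b)/Z)\rfloor$ and $z_j=2^{(j-J)/r}\log b$ for $0\le j\le J$. Thus $Z\le z_0<2Z$. Let $h_J=\alpha z_J$ and
\[
h_{j-1}=\begin{cases}h_j/2+4\log z_j&\text{if }r\mid j,\\ h_j+4\log z_j&\text{otherwise.}\end{cases}
\]
Over $r$ orders both $z_j$ and $h_j$ halve, up to an additive $4r\log z_j$ in the latter. Downward induction gives $\alpha z_j/2\le h_j\le\alpha z_j+16r\log z_j\le2\alpha z_j$. We set $a_j=2^{z_j}$ and $n_j=2^{z_j+h_j}$, ignoring rounding. The outermost box has order $J$ and capacity $b^{1+\alpha}$.

A box of order $0$ is a sorted array of constant size with no entries. When discussing an order $j\ge1$ we abbreviate
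\[
z=z_j,\quad A=a_j,\quad a=a_{j-1},\quad n=n_{j-1},\quad g=\frac n5,\quad u=\frac{An}{az^4}.
\]
Then $n_j=u$ if $r\nmid j$, and $n_j=un/(az^4)$ if $r\mid j$. The bounds on $h_j$ give
\begin{equation}\label{e:gap}
n\ge z^{10}a,\qquad A\ge z^{10}n,\qquad n_j\ge z^{10}A,\qquad n_j\le a^{1+7\gamma/4}.
\end{equation}

\paragraph*{Rows.}
A \emph{row} is a sequence of boxes of order $j-1$, called \emph{nodes}. Every node except the first has a \emph{separator} key. The \emph{range} of a node is the closed interval from its separator to the next one, unbounded at the two ends of the row.
\begin{description}
\item[Keys.] All keys in a node, including its entries, lie in its range. This holds because a box stores only copies of keys given to it since it was built, and the range of a node never shrinks.
\item[Node size.] A node holds at most $n$ tokens. Unless it is the only node, it holds at least $g$.
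\item[Layout.] Nodes occupy fixed \emph{slots} of memory. A directory lists them in key order, with separator, slot, size and total weight. A table indexed by slot gives the total weight of all earlier nodes.
\end{description}
By~\eqref{e:gap}, every row we use has $O(a^{1/4})$ nodes.

The \emph{node of a cut} $X$ is the last node whose separator is in $X$, or the first node if there is none. Earlier nodes lie inside $X$ and later nodes lie outside. The \emph{locator} $\pi(X)$ consists of the slot of this node and the number of its entries in $X$. We encode it as an integer modulo some $P\le A^2$. Given $\pi(X)$, a row computes $\op{Sum}(X)$ with one table lookup and one recursive query.

The \emph{list} of a row consists of its separators and the entries of its nodes, in order. The locator $\pi(X)$ depends only on how many list elements are in $X$. A row with at most $u$ tokens has at most $6A/(az^4)$ nodes, so its list is shorter than $A$.

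\paragraph*{Boxes.}
If $r\nmid j$, a box of order $j$ is a single row. Its entries are the list of the row, each stored with the corresponding locator.

If $r\mid j$, the box is a \emph{stack} of an upper row $U$ and a lower row $L$. Each token of the box, called a \emph{real} token, lies in one of them. The entries of the box are the list of $U$, with locators. The row $U$ also holds flagged \emph{pointer tokens}. A weight in $U$ has an extra component, a residue modulo $P$. Real tokens have residue $0$, and pointer tokens have neutral weight apart from their residue.
\begin{description}
\item[Upper size.] $U$ holds at most $u$ tokens of both kinds together.
\item[Pointers.] Let $\pi$ be the locator of $L$. For every cut $X$, the residues of the pointer tokens in $X$ sum to $\pi(X)-\pi(\emptyset)$. The value $\pi(\emptyset)$ is stored separately.
\end{description}
Equivalently, the residues at each key $y$ sum to the \emph{jump} of $\pi$ at $y$, which is zero unless $y$ is in the list of $L$. The row $L$ has at most $5n_j/n+1\le6u/(az^4)$ nodes, so $\pi$ has at most $u/2$ nonzero jumps.

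The nodes of $U$ treat pointer tokens like any others. Each enclosing stack of order $j$ adds $O(z_j)$ bits to a token. These sum to $O(\log b)$, so tokens remain $O(1)$ words.

\paragraph*{Space.}
A box occupies one contiguous region of $s_j$ cells, containing its slots, local variables and $O(n_j)$ cells of scratch space. It has at most $12n_j/n$ slots, so $s_j/n_j\le12s_{j-1}/n_{j-1}+O(1)$. Hence
\begin{equation}\label{e:space}
s_j\le n_j\,z_j^{O(r)}\le a_{j-1}^{1+2\gamma}.
\end{equation}

\subsection{Updates}

\paragraph*{Counting steps.}
A procedure of order $j\ge1$ works with $O(1)$ \emph{heads}, each moving by at most one cell per step. Placing a head elsewhere, calling a node, and returning from that call are \emph{seeks}. Every seek is followed by $a$ idle steps, which we include in all step counts.

Any computation we need on a directory, including sorting it by slot, takes quadratically many head moves, and thus $O(a)$ steps. Reading the entries of a node also takes $O(a)$ steps. So each visit to a node has overhead $O(a)$. The table and the entries of a box are recomputed at the end of every \op{Build} and \op{Insert}, in $O(A)$ steps.

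\paragraph*{Building and extracting.}
To build a row, cut the tokens into pieces of size between $g$ and $2g$, or use one piece if there are fewer than $g$. Build a node from each piece, with its first key as separator. To build a stack, put all real tokens in $L$, and build $U$ from one pointer token per nonzero jump of $\pi$. To extract a box, extract its nodes, discard its own pointer tokens, and merge.

\begin{lemma}\label{l:build}
On a box with $m$ tokens, \op{Build} and \op{Extract} take at most $x_j(m+n_j/z_j)$ steps, where $x_j=O(j+1)$.
\end{lemma}
\begin{proof}
Nodes hold at least $n/5$ tokens, unless there is only one. So a row with $m'$ tokens costs at most $((1+5/z_{j-1})x_{j-1}+O(1))(m'+n)$ steps. A stack has at most $u$ pointer tokens. By~\eqref{e:gap}, the additive terms $2n$, $A$ and (for a stack) $u$ total at most $n_j/z$. Thus $x_j\le(1+5/z_{j-1})x_{j-1}+O(1)$, and $\sum_j1/z_j=O(1)$.
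\end{proof}

\paragraph*{Inserting into a row.}
A token is \emph{routed} to the last node whose separator is at most its key, or to the first node if there is none. The procedure $\op{Distribute}(S)$ goes through a sorted list $S$. It repeatedly takes the longest run of at most $a$ tokens routed to one node and inserts the run there.

A \emph{round} ends as soon as the row has received $q=g/(2z)$ tokens since the previous round ended. Rounds continue across calls. At the end of a round, if the largest node holds more than $2g$ tokens, we extract it and build nodes of size between $g$ and $2g$ in its place. The first of them inherits the separator.

\begin{lemma}\label{l:row}
No node ever holds more than $n$ tokens. Suppose $S$ is routed to at most $\kappa$ nodes, and let $\lambda=\kappa+1+z|S|/n$. Then $\op{Distribute}(S)$ changes or creates $O(\lambda)$ nodes. If \op{Insert} on a node takes at most $w_{j-1}a$ steps, then $\op{Distribute}(S)$ takes at most
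\[
(|S|+O(a\lambda))(w_{j-1}+O(1))+O(j(n+z|S|))
\]
steps.
\end{lemma}
\begin{proof}
A round adds at most $q+a\le2q$ tokens. Let $\mu_v=\exp(\max\{0,|v|-2g\}/4q)$ and $\Phi=\sum_v(\mu_v-1)$. Initially $\Phi=0$, and removing a node cannot increase $\Phi$.

Let $\mu$ be the largest $\mu_v$ just before the split that ends a round. The insertions of the round raise $\Phi$ by at most $\mu/2$, and the split lowers it by $\mu-1$. So either $\mu\ge2$ and $\Phi$ does not increase, or $\Phi$ is less than the number of nodes. Hence $\Phi+1\le e^z$ after every round. At all times, therefore, $|v|\le2g+4qz+2q\le5g=n$.

The call ends $O(1+z|S|/n)$ rounds. Each split creates at most five nodes and takes $O(jn)$ steps by Lemma~\ref{l:build}. A run shorter than $a$ is the last run sent to its node, so there are at most $|S|/a+O(\lambda)$ runs.
\end{proof}

On a box that is a single row, \op{Insert} is \op{Distribute}.

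\paragraph*{Inserting into a stack.}
For a node $v$ of $U$, let $c(v)$ be the number of separators of $L$ strictly inside the range of $v$. Call $v$ \emph{good} if $c(v)\le24n/(az^4)$. If $U$ holds at most $u/2$ tokens, $\op{Insert}(S)$ distributes $S$ into $U$. Otherwise it does the following.
\begin{enumerate}
\item Choose good nodes of total size between $(1+1/z)A$ and $(1+2/z)A$. Extract them and remove them from $U$. The remaining nodes take over their ranges.
\item Let $R$ be the real tokens obtained. Among the pointer tokens obtained, add up the residues of equal keys and drop zeros. Call the result $T$.
\item Distribute $R$ into $L$, saving the old entries of every node that changes.
\item Form a list $D$ with one pointer token for each nonzero jump of $\pi_{\rm new}-\pi_{\rm old}$, and update $\pi(\emptyset)$.
\item Merge $S$, $T$ and $D$, and distribute the result into $U$.
\end{enumerate}

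\begin{lemma}\label{l:insert}
\op{Insert} preserves the invariants. It takes at most $w_ja_j$ steps, where $w_j=O(z_j(j+1)^2)$.
\end{lemma}
\begin{proof}
Consider a stack. If $|U|\le u/2$, then $|U|\le u/2+A\le u$ afterwards, so assume $|U|>u/2$. Then $U$ has at least $u/(2n)$ nodes, while $\sum_vc(v)\le6u/(az^4)$. So at least half of the nodes are good, and they hold at least $u/20\ge3A$ tokens. Since $n\le A/z$, step~1 is possible.

Let $v$ be a chosen node. Its real tokens are routed to at most $c(v)+2$ nodes of $L$. Every pointer token with a key strictly inside the range of $v$ lies in $v$. So after step~2, such a key remains only if $\pi_{\rm old}$ jumps there. These jumps come from at most $c(v)+1$ nodes of $L$. Counting the two endpoints, $v$ contributes at most $(c(v)+1)(a+1)+2$ tokens to $T$.

Goodness and~\eqref{e:gap} give $(c(v)+2)a=O(|v|/z^4)$. Hence $|T|=O(A/z^4)$, and step~3 has $a\lambda=O(A/z^4)$ in Lemma~\ref{l:row}. The locator of a cut changes only if the node of that cut has changed. So $D$ is obtained by merging the old and new entries of $O(\lambda)$ nodes, and $|D|=O(A/z^4)$. The constants in these size bounds are absolute.

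Step~5 restores the pointer invariant. The size of $U$ changes by at most $-(1+1/z)A+A+O(A/z^4)\le0$.

Distributing into $U$, or into a box that is a single row, also has $a\lambda=O(A/z^4)$, because such a row has at most $6A/(az^4)$ nodes. Each call of \op{Distribute} handles at most $(1+O(1/z))A$ tokens, and the other work takes $O(jA)$ steps. Thus
\[
w_j\le(\sigma_j+O(1/z_j))\,w_{j-1}+O(jz_j),
\]
where $\sigma_j=2$ for a stack and $\sigma_j=1$ otherwise. Dividing by $\sigma_1\cdots\sigma_j=2^{\lfloor j/r\rfloor}=\Theta(z_j)$ and summing gives the claim.
\end{proof}

\begin{lemma}\label{l:smooth}
From any cache state, any $t$ consecutive steps of \op{Build}, \op{Extract} or \op{Insert} take $O(1+t/B^{1-\eps/2})$ I/Os.
\end{lemma}
\begin{proof}
If $B<s_0=O(1)$, the claim is trivial. Otherwise let $i$ be the largest order with $s_i\le B$. An operation of order $i$ touches only its region and its input or output array, which span $O(1)$ blocks. This settles the case $i=J$.

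If $i<J$, then $s_{i+1}>B$, so~\eqref{e:space} gives $a_i\ge B^{1-\eps/2}$. Procedures of order above $i$ make $O(1+t/a_i)$ seeks in $t$ steps. Between two seeks there is either one operation of order $i$, or some number $\ell$ of head moves. These cost $O(1)$ and $O(1+\ell/B)$ I/Os respectively.
\end{proof}

\subsection{Queries}

The number of entries in $X$ gives the locator of the box's only row, or of its upper row. In a stack, the query on $U$ returns the weight of the real tokens of $U$ in $X$. By the pointer invariant it also yields the locator of $L$, so we can query $L$ and add the two weights.

\begin{lemma}\label{l:query}
\op{Sum} on a box of width $b$ takes $O(\log b)$ steps and $O(\log_Bb)$ I/Os.
\end{lemma}
\begin{proof}
A query takes $O(1)$ steps besides its recursive calls. It makes two such calls in a stack and one otherwise. So there are $O(z_J/z_i)$ calls of order at least $i$, and $i=0$ gives the step bound. For the I/O bound, take $i$ as in Lemma~\ref{l:smooth}. Each call of order $i$ stays within $O(1)$ blocks, and either $i=J$ or $z_i=\Omega(\log B)$.
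\end{proof}

\subsection{From Boxes to a Dictionary}

An update of $x$ becomes a token with key $x$ and weight $(\pm1,x)$, with $+1$ for an insertion. First components are added, and second components are combined by taking the maximum.

\paragraph*{Levels.}
We choose powers of two $1=b_0<b_1<\dots<b_H$ from the top down, starting with $b_H=\Theta(N/\log N)$. The next $O(1)$ values decrease by a factor $\Theta(\log N)$ each, until they reach $N/\log^{c_1}N$, where $c_1$ is the exponent $O(r)$ in~\eqref{e:space}. From then on, $b_t$ is the least power of two with $b_t^{1+\alpha}\ge b_{t+1}$, as long as this is at least $2^Z$. Finally $b_0=1$. We have $H=O(\log\log N)$ and $\sum_t\log b_t=O(\log N)$.

Level $t$ receives batches of at most $b_t$ tokens and holds at most $b_{t+1}$ tokens. If $b_t$ came from the rule $b_t^{1+\alpha}\ge b_{t+1}$, the level is a box of width $b_t$. Otherwise it is a sorted array with prefix sums, and a batch is merged into it. Merges into level $H$ cancel matching insertions and deletions. Level $H$ thus stores an earlier state of the set, which has at most $N$ keys.

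Each array, and the entry list of each box, has a static search tree in the van Emde Boas layout~\cite{Prokop}. For $m$ keys, the tree finds the position of a cut with $O(\log m)$ tests and $O(\log_Bm)$ I/Os. It is built with $O(m\log\log m)$ head moves: move every $\sqrt m$-th key to the front, then recurse on the segments from left to right.

In the style of global rebuilding~\cite{Overmars}, each level below $H$ has an \emph{active} and a \emph{frozen} instance, while level $H$ has only an active one. Every instance has two replicas, one of which is \emph{visible} to queries. Levels are stored contiguously in increasing order. By~\eqref{e:space} the total space is $O(N)$.

\paragraph*{Jobs.}
Divide the updates into \emph{periods} of length $b_t$. At the start of each period, the two instances of level $t-1$ exchange roles, and a \emph{job} of level $t$ is released. The job proceeds as follows.
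\begin{enumerate}
\item Extract the tokens from the hidden replica of the frozen instance of level $t-1$.
\item Insert them into the hidden replica of the active instance of level $t$, and rebuild its search tree.
\item In one step, make that replica the visible one and mark the frozen instance as empty.
\item Repeat the insertion on the other replica, and reinitialize both frozen replicas.
\item Idle for $b_t$ steps.
\end{enumerate}
The job of level $0$ takes the current update as its batch. If every job finishes within its period, the capacities are respected. Moreover, between updates, every uncancelled token is in exactly one visible replica that is not marked empty.

By Lemmas~\ref{l:build} and~\ref{l:insert}, a job takes at most $b_t\tau_t$ steps, for an integer $\tau_t=O((1+\log b_t)(\log\log N)^2)$. Each update runs $\tau=\sum_t\tau_t=O(\log N(\log\log N)^2)$ steps, always on the unfinished job of lowest level. This is rate-monotonic scheduling~\cite{LL}. The periods are nested, so lower levels use at most $b_t\sum_{t'<t}\tau_{t'}$ steps in a period of level $t$. At least $b_t\tau_t$ steps remain, and every job finishes in time.

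\begin{proof}[Proof of Theorem~\ref{t:up}]
Call a level \emph{small} if it fits in $B$ cells together with all lower levels, and \emph{large} otherwise. The small levels span $O(1)$ blocks. By~\eqref{e:space}, the lowest large level has period $b^*=\Omega(B^{1-\eps/2})$.

(a) Keep the small levels and the scheduler's $O(\log\log N)=O(B)$ cells in the cache. Ignore the steps of small jobs and the final idle steps of all jobs. The remaining steps of $k$ consecutive updates split into maximal \emph{stretches}, each belonging to one large job.

Between two stretches, either a large job is released or the earlier job completes at least $b^*$ idle steps. Large jobs are released only every $b^*$ updates, so there are $O(1+k\tau/b^*)$ stretches. A job consists of $O(1)$ box operations and passes of head moves. By Lemma~\ref{l:smooth}, a stretch of $\ell$ steps therefore takes $O(1+\ell/B^{1-\eps/2})$ I/Os. The total is $O(1+k\tau/B^{1-\eps/2})$. This is the claimed bound, because $(\log\log N)^2\log B=O(B^{\eps/2})$.

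(b) To compute $\op{Sum}(X)$, query every visible replica not marked empty, starting from its search tree. By Lemma~\ref{l:query}, a large level $t$ costs $O(\log b_t/\log B)$ I/Os, for a total of $O(\log_BN)$. The query makes $O(\log N)$ steps and tests. Its first component is the number of present keys in $X$, which gives \op{Rank} and \op{Member}. Its second component is the largest key of a real token in $X$. Without deletions, this gives \op{Predecessor}.

(c) Let $\rho=\op{Rank}(x)$. If $\rho=0$, there is no predecessor. Otherwise let $X$ be the set of keys $y$ such that fewer than $\rho$ present keys are smaller than $y$. This is the cut of all keys up to and including the predecessor of $x$. Every present key has a token, so the second component of $\op{Sum}(X)$ is the predecessor. Each of the $O(\log N)$ tests ``$y\in X$'' is answered by one query as in (b).
\end{proof}

\section{Our Lower Bound}\label{s:lb}

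Call a dictionary \emph{$\delta$-write-optimized} if the following holds for some $B_0\le M_0\le N^{1/10}$. With block size $B_0$ and cache size $M_0$, every sequence of at most $2N$ updates from the empty set takes at most $N^{1-\delta}$ expected I/Os.

Every cache-oblivious dictionary with amortized update cost $O(B^{-\beta}\log^{O(1)}N)$, for a constant $\beta>0$, qualifies. This is so even if it needs $M\ge B^2$: take $B_0=N^{1/20}$ and $\delta=\beta/21$.

\begin{theorem}\label{t:low}
For every $\delta>0$ there is $c>0$ such that the following holds for every comparison-based $\delta$-write-optimized dictionary and all large $N$. Let $B\le M\le N^c$ and $d=\log N/\log(B\log N)$. Each of the following can be forced by at most $2N$ updates followed by one query.
\begin{enumerate}
\item[(a)] \op{Predecessor} takes $\Omega(d\log N/\log d)$ I/Os with block size $B$.
\item[(b)] \op{Predecessor} makes $\Omega(\log^2N)$ comparisons.
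\item[(c)] For any given $K\le N^c$, \op{Range-Report} returns $K$ keys and takes $\Omega(K)$ I/Os.
\end{enumerate}
For randomized dictionaries the bounds hold in expectation. The cache may start with any blocks determined by the preceding execution.
\end{theorem}

We assume $\delta\le1/10$, and let $N^\kappa$ bound the number of addresses. The hidden constants depend on $\delta$ and $\kappa$. There is no other restriction on space or on the number of copies of a key.

\subsection{Our Approach}

We delete all but one of a group of $N^{\Omega(1)}$ consecutive keys, in two bursts. With block size $B_0$ the whole group is worth much less than one I/O, so the structure cannot afford to bring the bursts together with each other or with the original keys. Arguments of this kind underlie the bounds of~\cite{BF,IP}.

The query then faces three sorted lists that have never been compared, and must find the key of the first that is missing from the other two. With a single burst, one binary search would suffice, an observation exploited in~\cite{DIN}. With two bursts, every step of that search needs a search of its own. This nesting is modelled on the herringbone functions of Etessami, Papadimitriou, Rubinstein and Yannakakis~\cite{EPRY}. Our main task is to show that it persists when a read returns $B$ keys.

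\subsection{Hiding a Group}

A \emph{pattern} colours some of $s$ consecutive keys red and some blue. The uncoloured keys are \emph{survivors}. We insert all keys of a group, later delete the red ones, and still later delete the blue ones, each time in increasing order.

The key passed to the $i$-th insertion of a group gets the \emph{name} (group, black, $i$). The keys passed to its $i$-th red and $i$-th blue deletion get the corresponding red and blue names. Copies inherit names. A comparison depends on the pattern of a group only if it involves two names of that group with different colours.

\begin{lemma}\label{l:hide}
Let $s\le N^{\delta/2}$, and let $\mathcal P$ be a distribution on patterns with fixed numbers of red and blue keys. There are a random sequence of at most $2N$ updates, a random group $\Gamma$ whose coloured keys it deletes, and an event of probability $1-o(1)$ on which the following hold. The cache contains no name of $\Gamma$. The pattern of $\Gamma$ has distribution $\mathcal P$, even conditioned on $\Gamma$, the coins, all other patterns, and the contents of memory and cache written in terms of names.
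\end{lemma}
\begin{proof}
Let $G$, $G_1$ and $G_2$ be the largest powers of two not exceeding $N/s$, $N^{1/2}$ and $N^{1/5}$. Insert $G$ groups of $s$ consecutive keys, with independent patterns from $\mathcal P$.

Then run $G/(2G_1)$ \emph{epochs}. An epoch chooses $G_1$ groups uniformly among those not used by earlier epochs, and deletes their red keys. It continues with $G_1/(2G_2)$ \emph{waves}. A wave chooses $G_2$ groups uniformly among the epoch's groups not used by earlier waves, and deletes their blue keys. Finally, pick a uniformly random wave and a uniformly random group $\Gamma$ in it, and truncate the sequence after that wave.

Consider a uniformly random epoch or wave of the untruncated sequence, and let $m\in\{G_1,G_2\}$ be the number of groups it chooses. The number of distinct $B_0$-blocks it accesses is at most its I/O count plus $M_0$. There are $\Omega(N/(sm))$ such periods, so the expected number is $O(smN^{-\delta})+M_0=O(mN^{-\delta/2})$. With probability $1-o(1)$ it is at most $m/\log^2N$.

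Say that a period \emph{touches} a group if it accesses a $B_0$-block that held a name of the group when the period began. Condition on the execution up to that moment. A fixed set of at most $m/\log^2N$ blocks holds names of at most $mN^{1/10}$ groups. The period draws its groups from a pool of $\Omega(mN^{3/10})$. So the probability that at least $m/\sqrt{\log N}$ of the drawn groups have names in these blocks is at most
\[
2^m\cdot O(N^{-1/5})^{m/\sqrt{\log N}}=2^{-\Omega(m\sqrt{\log N})}.
\]
There are at most $2^m$ such sets of blocks. Hence, with probability $1-o(1)$, the period touches only an $o(1)$ fraction of its own groups.

The group $\Gamma$ is uniform among the groups of its wave, and also among the half of its epoch's groups that are used by waves. So with probability $1-o(1)$, neither its wave nor its epoch touches it before the truncation. The cache holds at most $M=o(G_2)$ names, so with probability $1-o(1)$ none belongs to $\Gamma$. These conditions define the event.

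On this event, no black name of $\Gamma$ is accessed once its red names exist, and no red name is accessed once its blue names exist. Thus no comparison depends on its pattern. Fix all other random choices. If the event holds for one pattern of $\Gamma$, then the execution, written in terms of names, is identical for every pattern, and the event holds for all of them.
\end{proof}

From now on we condition as in Lemma~\ref{l:hide}. The query is then deterministic, and each $B$-block holds a fixed set of at most $B$ names of $\Gamma$. We count only \emph{reads}, meaning first accesses to blocks that hold such names. Each read is an I/O. We tell the query, for free, the outcomes of all comparisons among the names it has read. Query arguments are unused keys just outside $\Gamma$, so comparisons with them reveal nothing.

\subsection{Predecessor Queries}

\paragraph*{The pattern.}
Let $m=\lfloor N^{\delta/5}\rfloor$, and let $L\le N^{\delta/5}$ be an integer chosen below. The group has $m$ \emph{segments} of $4L$ keys each. Draw $\xi_1,\dots,\xi_{m-1}\in\{0,\dots,L-1\}$ and $p\in\{1,\dots,m\}$ uniformly and independently, and put $\xi_0=\xi_m=0$.

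Segment $i$ begins with $2L+\xi_i-\xi_{i-1}$ red keys. If $i=p$, the next key is the only survivor. The rest of the segment is blue. Let $\theta_i=1$ if $p\le i$, and $\theta_i=0$ otherwise. The numbers of red and blue keys in the first $i$ segments are
\[
r_i=2Li+\xi_i,\qquad v_i=2Li-\xi_i-\theta_i.
\]
The totals $r_m$ and $v_m$ are fixed, as Lemma~\ref{l:hide} requires. The predecessor of a key just above $\Gamma$ is the survivor, whose black name determines $p$.

A \emph{test} $(i,y)$ asks whether $\xi_i\le y$, or whether $\xi_i+\theta_i\le y$. We discard tests with $i\in\{0,m\}$ or $y\notin[0,L)$, whose outcomes are known. If $y\ne\xi_i$, the outcome of a test does not depend on $p$.

\begin{lemma}\label{l:tests}
The comparison of two names of $\Gamma$ is determined by at most four tests, and these tests depend only on the two names.
\end{lemma}
\begin{proof}
Let position $x$ lie in segment $i$. The numbers of red and blue keys among the first $x$ keys are
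\[
\min\{r_i,\ r_{i-1}+x-4L(i-1)\}\quad\text{and}\quad\max\{v_{i-1},\ x-r_i-\theta_i\}.
\]
So two tests decide whether a given red or blue name is at most the $x$-th black name. Doing this for $x$ and $x-1$ decides the comparison.

A red name precedes a blue name exactly when its segment is not later. Since $r_i$ and $v_i$ lie in fixed disjoint intervals as $i$ varies, one test decides the segment of each name.
\end{proof}

We take $L=\Lambda^D$ and write each $\xi_i$ with $D$ digits in base $\Lambda$. The \emph{depth} of a test $(i,y)$ is the length of the longest common prefix of $y$ and $\xi_i$.

We evaluate tests by uncovering information gradually. The leading digit of every $\xi_i$ is uncovered at the start. For a test $(i,y)$, we uncover digits of $\xi_i$ from left to right until one differs from $y$. If none differs, we uncover $\theta_i$. This determines the outcome. At every moment, the covered digits are uniform and independent of everything uncovered.

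\begin{proof}[Proof of Theorem~\ref{t:low}(b)]
Take $\Lambda=2$ and $D=\lfloor\frac\delta5\log N\rfloor$, and stop the query after $t$ comparisons. Each test uncovers at most two new digits in expectation. A value $\theta_i$ is uncovered only after $D-1$ new digits of $\xi_i$. So the expected number of uncovered values $\theta_i$ is at most $8t/(D-1)$.

Let $t$ be a small enough constant times $\log^2N$. With probability at least $9/10$, at most $\frac12\log m$ such values are uncovered. For fixed $\xi$, these runs have at most $\sqrt m$ different outputs. The query therefore succeeds with probability at most $1/10+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}(a)]
Take $\Lambda=4B^2\lceil\log N\rceil^5$, and let $D$ be the largest even integer with $\Lambda^D\le N^{\delta/5}$. For small enough $c$ we have $D\ge4$, $D=\Theta(d)$ and $L\ge N^{\delta/10}$.

Stop the query after $t=\lfloor c'D\log N/\log D\rfloor\le\log^2N$ reads, where $c'$ is a small constant. By Lemma~\ref{l:tests}, the pairs of names in any $t$ blocks give at most
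\[
Q=4(tB)^2\le\Lambda/\log N\le L^{1/4}
\]
tests. After each read we evaluate all new tests. Let $k_i$ be the largest depth of a test on $\xi_i$ so far, or $0$ if there is none. We establish two properties.

\emph{Depths grow slowly.} Before a read, exactly $\min\{k_i+1,D\}$ digits of $\xi_i$ are uncovered, and the uncovered information determines the block to be read. A new test reaches depth $k_i+2$ only if it matches the first covered digit, which has probability $1/\Lambda$. So with probability at least $1-Q/\Lambda=1-o(1)$, no read increases any $k_i$ by more than one.

\emph{Few indices become deep.} Let $C=\lceil40(\kappa+1)/\delta\rceil$ and fix any $t$ blocks. Each of their tests has depth at least $D/2$ with probability $L^{-1/2}$, independently for different indices $i$. The probability that $Ct$ different indices have such a test is at most
\[
(QL^{-1/2})^{Ct}\le L^{-Ct/4}\le N^{-(\kappa+1)t}.
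\]
There are at most $N^{\kappa t}$ choices of blocks. So with probability $1-o(1)$ over $\xi$, whichever blocks are read, at most $Ct$ indices reach $k_i\ge D/2$.

Fix a $\xi$ with the second property. We count the values of $p$ for which depths grow slowly and the query succeeds. Divide the reads into $F=\lceil2t/D\rceil$ phases of at most $D/2$ reads. Let $W_f$ be the set of indices with $k_i\ge D/2$ when phase $f$ begins, and let $W_0=\emptyset$. Since depths grow slowly, every $\theta_i$ uncovered in phase $f$ has $i\in W_f$.

Let $y_f$ be the number of indices $i\in W_f\setminus W_{f-1}$ with $\theta_i=0$. The sequence $\theta$ is monotone, so $y_f$ determines $\theta$ on $W_f\setminus W_{f-1}$. From $\xi$ and $y_1,\dots,y_F$ we can therefore replay the query phase by phase and recover $p$. Since $\sum_fy_f\le Ct$, the number of such values of $p$ is at most
\[
\binom{Ct+F}{F}\le\bigl(e(1+CD/2)\bigr)^F=N^{O(c')}D^{O(1)}\le\sqrt m
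\]
for small enough $c'$. Hence the query succeeds within $t$ reads with probability $o(1)$.
\end{proof}

\subsection{Range Queries}

\begin{proof}[Proof of Theorem~\ref{t:low}(c)]
Let $s=\lfloor N^{\delta/2}\rfloor$, and take $c$ small enough that $B,K\le s^{1/4}$. Choose $K$ survivors uniformly at random, colour all other keys red, and apply Lemma~\ref{l:hide}.

A query for the range of $\Gamma$ must read the black name of every survivor. Any $t\le K$ blocks contain at most $\binom{KB}{K}\le(eB)^K$ sets of $K$ black names, whereas there are $\binom sK\ge(s/K)^K$ equally likely sets of survivors. So the probability that some $t$ blocks suffice is at most
\[
N^{\kappa t}(eBK/s)^K\le N^{\kappa t-\delta K/5}.
\]
This is $o(1)$ for $t\le\delta K/(10\kappa)$.
\end{proof}

\emph{\textbf{Remark}}: Several questions remain open. Our predecessor bounds differ by a factor $\log\log_BN$ for $B\ge\log N$. For range reporting we have no upper bound beyond repeated predecessor queries. The lower bound concerns a single query on atomic keys, so it does not exclude better amortized query bounds, or better bounds for integer keys.

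\end{document}
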